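\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{A short proof of the structure theorem for surfaces\\
with $c_1^2=9$, $\chi=5$ and $3$-divisible canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murakami proved that the minimal complex surfaces with $c_1^2=9$,
$\chi=5$ and $3$-divisible canonical class have as canonical models
complete intersections of type $(6,10)$ in $\PP(1,2,2,3,5)$.
We give a short proof that uses only general facts on curves and surfaces.
The longest step of the original proof is the exclusion of a pencil of
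curves of genus $3$. Here it follows from one Koszul sequence and the
vanishing of the square of a cohomology class of degree one.
We also recover Murakami's theorems on the moduli space and on the
canonical map.
\end{abstract}

\section{Introduction}

The classification of surfaces of general type with $p_g=4$ goes back to
Noether and Enriques, and it quickly becomes hard as $c_1^2$ grows.
It is more tractable when the canonical class is divisible, because the
section ring of a root of that class can be much simpler than the canonical
ring. Regular surfaces with $p_g=4$, $c_1^2=8$ and $2$-divisible canonical
class were treated by Oliverio \cite{Ol} and by Catanese, Liu and Pignatelli
\cite{CLP}.

Murakami \cite{Mu} settled the case of $c_1^2=9$, $\chi=5$ and $3$-divisible
canonical class. His main theorem identifies the canonical models with
the $(6,10)$-complete intersections in the smooth locus of $\PP(1,2,2,3,5)$
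that have at most rational double points (Theorem~\ref{thm:structure}).
He deduced that the moduli space is unirational of dimension $34$
(Theorem~\ref{thm:moduli}), and that the canonical map is birational onto a
sextic or of degree two onto a cubic (Theorem~\ref{thm:canonical}).
This note gives a simpler proof of the main theorem, followed by short
deductions of the other two. All three statements are Murakami's.
We do not treat the supplementary propositions of \cite{Mu} on irregular
surfaces, on the normality of the sextic, or on the branch divisor.

Write $K\sim 3L$. The main difficulty is to exclude the case $h^0(L)=2$,
in which the canonical map would be composed with a pencil of curves of genus
$3$. This possibility was left open by Ciliberto, Francia and Mendes Lopes
\cite[Proposition 1.7]{CFM}. It is excluded in \cite{Mu} by their results,
the structure theorem of Catanese and Pignatelli for genus $3$ fibrations
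\cite{CP}, and a computation of vector bundles in six cases.
Lin \cite[Lemma 3.1]{Lin} also records, quoting a theorem of Zucconi,
that no minimal surface with $c_1^2=9$ and $\chi=5$ has a canonical pencil.
The other steps of \cite{Mu} use a theorem on torsion groups \cite{MuT},
double covers of quadrics, results on the birationality of the bicanonical
map \cite{CFM}, and a computation of the section ring degree by degree up to
degree $10$. None of these results is used below.

Our proof has three steps. First, a count of quadrics gives $h^0(2L)\le 3$.
Second, if $h^0(L)=2$, then $H^1(L)$ has dimension one. Multiplication
$H^1(L)\to H^1(2L)=H^1(L)^*$ by a section of $L$ is skew-symmetric, so it is
zero, and this contradicts the Koszul sequence of the pencil.
Third, restriction to the unique curve in $|L|$ shows that the section ring of
$L$ is a free module over a polynomial ring, with a basis $1,z,u,zu$.
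The two equations express $z^2$ and $u^2$ in this basis.

The tools have precedents. Beauville \cite{Be} used the skew-symmetry of
multiplication $H^1(\OO)\to H^1(K)$ by a $2$-form to study paracanonical
systems, and Lemma~\ref{lm:skew} applies that idea to $L$ in place of $\OO$.
Mendes Lopes, Pardini and Pignatelli \cite[Section 6]{MPP} recently used a
related parity, that of theta characteristics, together with direct images on
a blow-up, to study pencils $|C|$ with $C^2=1$ and $KC=5$ or $7$.
Recovering a graded ring from a curve section is the usual hyperplane section
principle; see for instance \cite{Mo}.

\medskip

{\sc Notation and Terminology}

We work over $\CC$. The symbol $\sim$ denotes linear equivalence, and
$H^i(D)$, $h^i(D)$ denote the cohomology of $\OO(D)$ and its dimension.
The variables of $P=\CC[X,Y_0,Y_1,Z,U]$ have degrees $1,2,2,3,5$, and
$A=\CC[X,Y_0,Y_1]\subset P$. The singular locus of
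$\PP=\operatorname{Proj}P=\PP(1,2,2,3,5)$ is
\[
\mathcal Z=\{X=Z=U=0\}\cup\{(0:0:0:1:0),\ (0:0:0:0:1)\}.
\]
On $\PP\setminus\mathcal Z$ the sheaf $\OO(1)$ is invertible, its powers are
the sheaves $\OO(n)$, and the canonical sheaf is $\OO(-13)$
(\cite{Do}, \cite{Mo}). A $(6,10)$-complete intersection is a subscheme of
$\PP$ defined by a regular sequence of two forms of degrees $6$ and $10$.

Besides Riemann--Roch, adjunction and Serre duality, we use the following
facts about a minimal surface $S$ of general type with canonical divisor $K$
(see \cite{BHPV}).
\begin{enumerate}
\item[(a)] Noether's inequality: $K^2\ge 2p_g-4\ge 2\chi(\OO_S)-6$.
\item[(b)] If $D$ is nef and $D^2>0$, then $H^i(K+D)=0$ for $i>0$.
\item[(c)] The morphism $\pi:S\to\bar S$ to the canonical model contracts
exactly the curves $\varGamma$ with $K\varGamma=0$. The surface $\bar S$ has
at most rational double points, $K_{\bar S}$ is ample, and
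$K\sim\pi^*K_{\bar S}$. As the singularities are rational, $\pi^*$ preserves
the cohomology of line bundles, and a line bundle of degree $0$ on all
contracted curves is the pull-back of a line bundle on $\bar S$
(\cite{Ar}, \cite[Theorem 12.1]{Lip}).
\end{enumerate}

\section{Numerical preliminaries}

Let $S$ be a minimal surface with $c_1^2=9$ and $\chi=5$ such that $c_1(K)$ is
divisible by $3$ in $H^2(S,\mathbb Z)$. It is of general type, since
$c_1^2>0$ and $\chi>1$. The regularity of $S$ is a case of
\cite[Lemma 14]{Bo}; we recall the argument.

\begin{lemma}\label{lm:regular}
We have $q=0$ and $p_g=4$, and $K\sim 3L$ for some divisor $L$.
\end{lemma}

\begin{proof}
If $q>0$, then $S$ has a connected \'etale cover of degree $7$. This cover is
minimal of general type with $K^2=63$ and $\chi=35$, contrary to (a).
So $q=0$ and $p_g=4$. By the exponential sequence, $\operatorname{Pic}S$ is
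the kernel of $H^2(S,\mathbb Z)\to H^2(\OO_S)$. The target is torsion free, so
a class whose triple is $c_1(K)$ lies in this kernel.
\end{proof}

Fix such an $L$. By (c) it is the pull-back of an ample Cartier divisor on
$\bar S$, which we also call $L$. The groups $H^i(nL)$ are the same on both
surfaces, and from now on \emph{curves and linear systems are taken on
$\bar S$}. Since $L$ is ample and $L^2=1$, any member of $|L|$ has just one
component, of multiplicity one. As a Cartier divisor on a normal surface it
has no embedded points. Thus every member of $|L|$ is an integral curve.

Riemann--Roch gives $\chi(nL)=5+n(n-3)/2$. By (b) and Serre duality,
\begin{gather}
h^0(nL)=5+n(n-3)/2\qquad (n\ge 4), \label{eq:rr}\\
h^0(L)+h^0(2L)=4+h^1(L). \label{eq:rrL}
\end{gather}

\begin{lemma}\label{lm:bound}
$h^0(2L)\le 3$.
\end{lemma}

\begin{proof}
Otherwise four independent sections of $2L$ define a dominant rational map
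from $\bar S$ to an irreducible nondegenerate variety $W\subset\PP^3$.
Since $h^0(4L)=7$, at least $10-7=3$ independent quadrics contain $W$.
A nondegenerate irreducible surface lies on at most one quadric. So $W$ is a
curve, and $\deg W\ge 3$. A general plane meets $W$ in at least three points,
and hence the corresponding member of $|2L|$ has at least three components.
This is impossible, because $L$ is ample and $L\cdot 2L=2$.
\end{proof}

\section{Study of the systems $|L|$ and $|2L|$}

In this section we show that $L$ does not move and that $|2L|$ is free from
base points. The following observation is the key to the first assertion.

\begin{lemma}\label{lm:skew}
If $h^1(L)=1$, then for every $x\in H^0(L)$ the multiplication map
$x:H^1(L)\to H^1(2L)$ is zero.
\end{lemma}

\begin{proof}
Let $e$ span $H^1(L)$. On $S$ it is represented by a $(0,1)$-form with values
in a line bundle, and the wedge square of such a form is zero. Hence
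$e\cup e=0$ in $H^2(2L)$, and
\[
e\cup(xe)=x(e\cup e)=0\quad\text{in } H^2(3L)=H^2(K).
\]
The cup product $H^1(L)\times H^1(2L)\to H^2(K)$ is a perfect pairing by
Serre duality. Since $e$ spans the first factor, $xe=0$.
\end{proof}

\begin{proposition}\label{prop:cohomology}
We have $h^0(L)=1$, $h^0(2L)=3$, and $H^1(nL)=0$ for all $n\in\mathbb Z$.
\end{proposition}

\begin{proof}
Suppose that $x_0,x_1\in H^0(L)$ are linearly independent. Their divisors are
distinct integral curves, which meet in a scheme $p$ of length $L^2=1$.
As $\bar S$ is Cohen--Macaulay, the Koszul sequence
\[
0\longrightarrow\OO_{\bar S}\longrightarrow\OO_{\bar S}(L)^{\oplus2}
\xrightarrow{\ (x_0,\,x_1)\ }\mathcal I_p(2L)\longrightarrow 0
\]
is exact. Taking sections gives $h^0(2L)\ge 2h^0(L)-1$. So
Lemma~\ref{lm:bound} forces $h^0(L)=2$ and $h^0(2L)=3$, and then $h^1(L)=1$ by
\eqref{eq:rrL}. Now consider the maps
\[
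H^1(L)^{\oplus2}\longrightarrow H^1(\mathcal I_p(2L))
\longrightarrow H^1(2L).
\]
The first is injective, because $q=0$. The second has a kernel of dimension at
most one, because $p$ has length one. The source has dimension two, so the
composite is nonzero. But the composite is
$(e_0,e_1)\mapsto x_0e_0+x_1e_1$, which is zero by Lemma~\ref{lm:skew}.

This contradiction shows that $h^0(L)\le1$. Lemma~\ref{lm:bound} and
\eqref{eq:rrL} now give $h^0(L)=1$, $h^0(2L)=3$ and $h^1(L)=0$.
Thus $H^1(nL)=0$ for $n=0,1$, and also for $n\ge4$ by (b). The remaining cases
follow from $h^1(nL)=h^1((3-n)L)$.
\end{proof}

Let $x$ span $H^0(L)$, and complete $x^2$ to a basis $x^2,y_0,y_1$ of
$H^0(2L)$. The curve $C=\{x=0\}$ is integral and Gorenstein, with
$\omega_C=\OO_C(4L)$ of degree $4$. So its arithmetic genus is $3$.
Put $R=\bigoplus_n H^0(nL)$. By Proposition~\ref{prop:cohomology},
\begin{equation}\label{eq:section}
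\bar R:=R/xR=\bigoplus_{n\in\mathbb Z}H^0(C,\OO_C(nL)),
\end{equation}
and this ring is a domain. We use the same letter for an element of $R$ and
its image in $\bar R$.

\begin{lemma}\label{lm:free}
The sections $y_0$ and $y_1$ have no common zero on $C$.
\end{lemma}

\begin{proof}
They are linearly independent in the domain $\bar R$. Since a binary
quadratic form is a product of linear forms, $y_0^2,y_0y_1,y_1^2$ are
independent too, and so they span $H^0(\omega_C)$. A common zero $p$ would
therefore be a base point of $|\omega_C|$.

It is well known that an integral Gorenstein curve of genus $3$ has no such
point (see \cite{Ha}); here is the argument. Let $\mathfrak m\subset\OO_C$ be
the ideal of $p$. Then $h^1(\mathfrak m\,\omega_C)=2$, so by duality there is a
nonconstant rational function $\phi$ with $\phi\,\mathfrak m\subset\OO_C$.
If $\phi\,\mathfrak m_p\subset\mathfrak m_p$, then $\phi$ is regular on the
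normalization of $C$, hence constant. So $\phi\,\mathfrak m_p=\OO_{C,p}$.
Then $p$ is a smooth point and the only pole of $\phi$, and this pole is
simple. Thus $\phi:C\to\PP^1$ is a finite birational morphism, hence an
isomorphism, which is absurd.
\end{proof}

\section{The structure theorem}

We regard $R$ as an $A$-module by letting $X,Y_0,Y_1$ act as $x,y_0,y_1$.

\begin{lemma}\label{lm:basis}
There are $z\in R_3$ and $u\in R_5$ such that $R$ is a free $A$-module with
basis $1,z,u,zu$.
\end{lemma}

\begin{proof}
Suppose that $y_1s=y_0s'$ with $s,s'\in\bar R_n$. By Lemma~\ref{lm:free} the
section $s/y_0=s'/y_1$ is regular on all of $C$, so $s\in y_0\bar R$ by
\eqref{eq:section}. As $R$ and $\bar R$ are domains, it follows that
$x,y_0,y_1$ is a regular sequence in $R$. Hence $R$ is free over $A$, and
homogeneous elements of $R$ form an $A$-basis exactly when their images form
a $\CC$-basis of $R/(x,y_0,y_1)$.

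For $n=0,1,2,3$ we have $\dim R_n=1,1,3,4$, and \eqref{eq:rr} gives the other
dimensions. So the Hilbert series of $\bar R$ is
\[
1+2t^2+t^3+3t^4+\sum_{n\ge5}(n-2)t^n=\frac{1+t^3+t^5+t^8}{(1-t^2)^2}.
\]
Therefore $R$ has an $A$-basis $1,z,u,w$ of degrees $0,3,5,8$.

These elements are also a basis of $\bar R$ over $B=\CC[y_0,y_1]$.
Since $B$ is concentrated in even degrees, in $\bar R$ we have
\[
z^2=a,\qquad zu=b+cw\qquad(a,b\in B,\ c\in\CC).
\]
Here $a\ne0$, because $\bar R$ is a domain. If $c=0$, then $au=z^2u=bz$,
contrary to the independence of $z$ and $u$ over $B$. So $c\neq0$, and we may
replace $w$ by $zu$.
\end{proof}

Expressing $z^2$ and $u^2$ in this basis gives two relations
\begin{equation}\label{eq:relations}
\begin{aligned}
f_6&=Z^2+a_1U+a_3Z+a_6,\\
g_{10}&=U^2+b_2ZU+b_5U+b_7Z+b_{10}
\end{aligned}
\end{equation}
among $x,y_0,y_1,z,u$, where $a_i,b_i\in A$ are homogeneous of degree $i$.

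\begin{proposition}\label{prop:ring}
The forms $f_6,g_{10}$ are a regular sequence in $P$, and
$P/(f_6,g_{10})\to R$ is an isomorphism.
\end{proposition}

\begin{proof}
We have $P/(X,Y_0,Y_1,f_6,g_{10})=\CC[Z,U]/(Z^2,U^2)$. This ring has finite
length, which gives the first assertion. By the graded Nakayama lemma,
$1,Z,U,ZU$ generate $P/(f_6,g_{10})$ as an $A$-module. They map to an
$A$-basis of $R$, which gives the second.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 1]{Mu}}]\label{thm:structure}
Let $S$ be a minimal surface with $c_1^2=9$ and $\chi=5$, and suppose that
$c_1(K)\in 3H^2(S,\mathbb Z)$. Then $\bar S$ is isomorphic to a
$(6,10)$-complete intersection in $\PP(1,2,2,3,5)$ disjoint from $\mathcal Z$.

In the other direction, let $\mathcal Q$ be a $(6,10)$-complete intersection
disjoint from $\mathcal Z$, with at most rational double points. Then the
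minimal resolution $S$ of $\mathcal Q$ is a minimal surface with $c_1^2=9$,
$\chi=5$ and $c_1(K)\in3H^2(S,\mathbb Z)$.
\end{theorem}

\begin{proof}
Since $L$ is ample, $\bar S=\operatorname{Proj}R$, and
Proposition~\ref{prop:ring} embeds it in $\PP$ as a $(6,10)$-complete
intersection. Take $n$ large and prime to $30$. Every monomial of degree $n$
vanishes on $\mathcal Z$, while $|nL|$ has no base point. Hence
$\bar S\cap\mathcal Z=\emptyset$.

Now let $\mathcal Q=\{f=g=0\}$ be as in the second assertion. The sheaf
$\OO_{\mathcal Q}(1)$ is invertible and ample, with self-intersection
$6\cdot10/(1\cdot2\cdot2\cdot3\cdot5)=1$. By adjunction,
$\omega_{\mathcal Q}=\OO_{\mathcal Q}(6+10-13)=\OO_{\mathcal Q}(3)$.
The ring $P/(f,g)$ is Cohen--Macaulay of dimension $3$, so
\begin{equation}\label{eq:ci}
H^0(\OO_{\mathcal Q}(n))=(P/(f,g))_n,\qquad H^1(\OO_{\mathcal Q}(n))=0
\end{equation}
for all $n$. Thus $\mathcal Q$ is connected, with $q=0$ and $p_g=\dim P_3=4$.
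Its singularities are rational double points, so $S$ has the same $q$ and
$p_g$, and $K_S$ is three times the pull-back of $\OO_{\mathcal Q}(1)$.
Hence $K_S$ is nef, $K_S^2=9$ and $\chi=5$.
\end{proof}

\begin{remark}\label{rmk:existence}
As noted in \cite{Mu}, such surfaces exist. Take for $f$ a general linear
combination of $X^6,Y_0^3,Y_1^3,Z^2$, and for $g$ a general linear combination
of $X^{10},Y_0^5,Y_1^5,U^2$. Then $f$ and $g$ have no common zero on
$\mathcal Z$. Neither linear system has a base point outside $\mathcal Z$, so
$\{f=g=0\}$ is smooth by Bertini's theorem.
\end{remark}

\section{Moduli and the canonical map}

The basis $1,z,u,zu$ also gives short proofs of the other two theorems.
We identify $A$ with its image in $R$, the subalgebra generated by $R_1$ and
$R_2$. The normal form below is the one used in \cite{Mu}; we add a uniqueness
statement.

\begin{proposition}\label{prop:normal}
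The elements $z,u$ of Lemma~\ref{lm:basis} can be chosen so that
\begin{equation}\label{eq:normal}
\begin{aligned}
f_6&=Z^2+\alpha_0XU+\alpha_3(X^2,Y_0,Y_1),\\
g_{10}&=U^2+\beta_3(X^2,Y_0,Y_1)XZ+\beta_5(X^2,Y_0,Y_1),
\end{aligned}
\end{equation}
where $\alpha_i,\beta_i$ are ternary forms of ordinary degree $i$.
This condition determines each of $z$ and $u$ up to a nonzero scalar.
\end{proposition}

\begin{proof}
The form \eqref{eq:normal} means that $a_3=b_2=b_5=0$ in
\eqref{eq:relations}. Let $\Tr:R\to A$ be the trace of the free $A$-algebra
$R$. When $b_2=0$, the matrices of multiplication by $z$ and $u$ in the basis
$1,z,u,zu$ give $\Tr z=-2a_3$ and $\Tr u=-2b_5$. So \eqref{eq:normal} is
equivalent to $\Tr z=\Tr u=b_2=0$.

Subtracting $\frac14\Tr z$ from $z$ and $\frac14\Tr u$ from $u$, we may assume
that both have trace zero. All choices with trace zero are then given by
\[
z'=\lambda z,\qquad u'=\mu(u+cz)\qquad(\lambda,\mu\in\CC^*,\ c\in A_2).
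\]
Modulo $A+Az+Au=A+Az'+Au'$ we have $(u')^2\equiv\mu^2(2c-b_2)zu$.
So the new coefficient $b_2$ vanishes exactly when $c=b_2/2$.
\end{proof}

Divisibility of the canonical class is invariant under deformation. Hence our
surfaces form a union $\mathcal M$ of connected components of Gieseker's
coarse moduli space \cite{Gi}. We give $\mathcal M$ the reduced structure.

\begin{theorem}[{\cite[Theorem 2]{Mu}}]\label{thm:moduli}
The space $\mathcal M$ is irreducible and unirational, and
$\dim\mathcal M=34$. The surfaces of Theorem~\ref{thm:structure} form a single
deformation class.
\end{theorem}

\begin{proof}
The pairs \eqref{eq:normal} have $1+10+10+21=42$ coefficients.
Let $V\subset\mathbb A^{42}$ be the open set of pairs that define a surface
disjoint from $\mathcal Z$ with at most rational double points. It is nonempty
by Remark~\ref{rmk:existence}. These surfaces form a flat family of canonical
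models over $V$. The resulting morphism $V\to\mathcal M$ is surjective by
Theorem~\ref{thm:structure} and Proposition~\ref{prop:normal}. This proves
everything except the dimension.

For $v\in V$ let $R_v=P/(f_6,g_{10})$. By \eqref{eq:ci} it is the ring $R$ of
the corresponding surface, with $\OO(L)=\OO(1)$. The graded automorphisms of
$A$ form a group of dimension $1+6=7$. Together with the scalings of $Z$ and
$U$ they form a group $G$ of dimension $9$. It acts on $V$ by substitution,
followed by division by the coefficients of $Z^2$ and $U^2$. By the uniqueness
in Proposition~\ref{prop:normal}, the graded isomorphisms $R_v\to R_{v'}$
correspond exactly to the elements of $G$ that take $v$ to $v'$.

A graded automorphism of $R_v$ that is trivial on $\operatorname{Proj}R_v$
fixes $s/x^n$ for every $s$ of degree $n$. It therefore has the form
$s\mapsto\lambda^ns$ with $\lambda\in\CC^*$. Since a surface of general type
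has finitely many automorphisms, all stabilizers in $G$ have dimension $1$,
and all orbits have dimension $8$. Each $S$ carries only finitely many classes
$L$ with $3L\sim K$, because $\operatorname{Pic}S$ is finitely generated.
So every fiber of $V\to\mathcal M$ is a finite union of orbits, and
$\dim\mathcal M=42-8=34$.
\end{proof}

We write the canonical map as
$(\xi:\eta_0:\eta_1:\zeta)=(x^3:xy_0:xy_1:z)$.

\begin{theorem}[{\cite[Theorem 3]{Mu}}]\label{thm:canonical}
Let $\bar S$ be given by \eqref{eq:normal}, and evaluate the forms
$\alpha_3,\beta_3,\beta_5$ at $(\xi,\eta_0,\eta_1)$.

$1)$ For $\alpha_0\ne0$, the canonical map is birational onto the sextic
\[
(\xi\zeta^2+\alpha_3)^2+\alpha_0^2(\beta_3\,\xi^2\zeta+\beta_5\,\xi)=0.
\]
This case occurs on a dense open subset of $\mathcal M$.

$2)$ For $\alpha_0=0$, the canonical map has degree $2$ onto the cubic
\[
\xi\zeta^2+\alpha_3=0.
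\]
This case occurs on a closed subset of $\mathcal M$ of dimension $33$.
\end{theorem}

\begin{proof}
We have $\alpha_3(0,Y_0,Y_1)\ne0$, for otherwise $f_6$ and $g_{10}$ would have
a common zero on the line $\{X=Z=U=0\}\subset\mathcal Z$.

Work in the chart $x=1$, where the canonical map is $(y_0,y_1,z)$.
The function field $\CC(S)$ has the basis $1,z,u,zu$ over $F=\CC(y_0,y_1)$,
and the canonical image has function field $F(z)$.
If $\alpha_0\ne0$, then $u=-(z^2+\alpha_3)/\alpha_0$, so $F(z)=\CC(S)$.
Then $z$ has degree $4$ over $F$, and substitution in $g_{10}$ gives its
minimal polynomial
\[
(Z^2+\alpha_3)^2+\alpha_0^2(\beta_3Z+\beta_5).
\]
If $\alpha_0=0$, the minimal polynomial is $Z^2+\alpha_3$, and
$[\CC(S):F(z)]=2$. In each case this polynomial is the irreducible equation of
the affine canonical image. Its total degree in $y_0,y_1,Z$ is $6$ and $3$
respectively, because $\alpha_3(0,Y_0,Y_1)\ne0$. Homogenizing gives the stated
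equations.

Case $2)$ occurs exactly when $\operatorname{Sym}^3H^0(K)\to H^0(3K)$ is not
injective. This is a closed condition on $\mathcal M$, since both spaces have
constant dimension. The locus it defines is the image of
$V\cap\{\alpha_0=0\}$. That set is $G$-stable, and it is nonempty by
Remark~\ref{rmk:existence}. So its image has dimension $41-8=33$, and the
complement is open and dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, Some numerical criteria for contractability of curves
on algebraic surfaces, \emph{Amer. J. Math.} \textbf{84} (1962), 485--496.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Be} A. Beauville, Annulation du $H^1$ et syst\`emes paracanoniques
sur les surfaces, \emph{J. Reine Angew. Math.} \textbf{388} (1988), 149--157.

\bibitem{Bo} E. Bombieri, Canonical models of surfaces of general type,
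\emph{Publ. Math. IH\'ES} \textbf{42} (1973), 171--219.

\bibitem{CLP} F. Catanese, W. Liu and R. Pignatelli, The moduli space of even
surfaces of general type with $K^2=8$, $p_g=4$ and $q=0$,
\emph{J. Math. Pures Appl.} \textbf{101} (2014), 925--948.

\bibitem{CP} F. Catanese and R. Pignatelli, Fibrations of low genus, I,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{39} (2006), 1011--1049.

\bibitem{CFM} C. Ciliberto, P. Francia and M. Mendes Lopes, Remarks on the
bicanonical map for surfaces of general type, \emph{Math. Z.} \textbf{224}
(1997), 137--166.

\bibitem{Do} I. Dolgachev, Weighted projective varieties, in \emph{Group
actions and vector fields}, Lecture Notes in Math. 956, Springer, 1982,
34--71.

\bibitem{Gi} D. Gieseker, Global moduli for surfaces of general type,
\emph{Invent. Math.} \textbf{43} (1977), 233--282.

\bibitem{Ha} R. Hartshorne, Generalized divisors on Gorenstein curves and a
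theorem of Noether, \emph{J. Math. Kyoto Univ.} \textbf{26} (1986), 375--386.

\bibitem{Lin} Z. Lin, Surfaces with $\chi=5$, $K^2=9$ and a canonical
involution, arXiv:1606.05932.

\bibitem{Lip} J. Lipman, Rational singularities, with applications to
algebraic surfaces and unique factorization, \emph{Publ. Math. IH\'ES}
\textbf{36} (1969), 195--279.

\bibitem{MPP} M. Mendes Lopes, R. Pardini and R. Pignatelli, Surfaces with
canonical map of odd degree, arXiv:2604.09216.

\bibitem{Mo} S. Mori, On a generalization of complete intersections,
\emph{J. Math. Kyoto Univ.} \textbf{15} (1975), 619--646.

\bibitem{MuT} M. Murakami, Remarks on surfaces with $c_1^2=2\chi-1$ having
non-trivial $2$-torsion, \emph{J. Math. Soc. Japan} \textbf{65} (2013),
51--95.

\bibitem{Mu} M. Murakami, Surfaces with $c_1^2=9$ and $\chi=5$ whose canonical
classes are divisible by $3$, arXiv:2003.12995.

\bibitem{Ol} P. A. Oliverio, On even surfaces of general type with $K^2=8$,
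$p_g=4$, $q=0$, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{113} (2005),
1--14.

\end{thebibliography}
\end{document}
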